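\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HBr}{\mathrm{HBr}}
\newcommand{\coc}{\mathrm{coc}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}

\begin{document}
\title{Limits and colimits of Hopf braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
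It is proven that the category of Hopf braces over a field is neither complete nor cocomplete, and hence is not locally presentable. This answers a question of Agore and Chirvasitu. In fact, there is a cocommutative Hopf brace whose product with a Hopf brace $K$ exists only when $K$ is the base field, and there is a commutative Hopf algebra with the same property for coproducts. The free Hopf brace on a coalgebra exists if and only if the coalgebra is cocommutative. All these facts come from a cocommutativity relation that holds in every Hopf brace, and we show that this relation is the only obstruction to the existence of a limit.

Products, coproducts and free objects fail to exist for Yetter--Drinfeld braces as well. We give explicit examples on the braces of order six and twelve, and on Sweedler's Hopf algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\noindent
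Braces were introduced by Rump \cite{Rump}, and skew braces by Guarnieri and Vendramin \cite{GV}, as tools for the set-theoretic Yang--Baxter equation. They are defined by identities, so they have all limits, all colimits and free objects. Hopf algebras over a field are also well behaved in this respect: Takeuchi \cite{Takeuchi} built the free Hopf algebra on an arbitrary coalgebra, and Hopf algebras form a complete and cocomplete category (see Agore \cite{AgoreLimits} and Porst \cite{Porst}).

Hopf braces, defined by Angiono, Galindo and Vendramin \cite{AGV}, generalise both notions. A Hopf brace is a coalgebra carrying two Hopf algebra structures, tied together by a linear form of the skew brace identity. Agore \cite[Theorem 3.1]{Agore} stated that the category $\HBr$ of Hopf braces is complete. Later, Agore and Chirvasitu \cite[Remark 3.3]{AC} observed that the construction of products in that proof requires cocommutativity, and left open whether the statement is true. They showed that $\HBr$ is accessible, so that completeness, cocompleteness and local presentability are equivalent for it \cite[Corollary 3.2]{AC}. They also showed that the subcategory $\HBr_\coc$ of cocommutative Hopf braces is locally presentable, and monadic over cocommutative coalgebras. The categorical algebra of Hopf braces has been developed within this subcategory, which is semi-abelian by Gran and Sciandra \cite{GS}; see also \cite{BGS,SV}.

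In this paper we answer the question in the negative, over every field $\Bbbk$. The starting point, in \S\,\ref{section:relation}, is that one side of the Hopf brace identity is a morphism of coalgebras, while the other side has no evident reason to be one. Comparing the two, we obtain that the maps $\lambda_a(b)=S(a_1)\cdot(a_2\bullet b)$ and $\rho_a(b)=(a_1\bullet b)\cdot S(a_2)$ always cocommute in the variable $a$. A universal object would have to satisfy this relation across all the Hopf braces to which it maps. For limits, we prove that nothing else can go wrong (Theorem \ref{thm:criterion}).

The main results are in \S\,\ref{section:main}. We construct a cocommutative Hopf brace $H$ such that the product $H\times K$ exists only for $K\cong\Bbbk$ (Theorem \ref{thm:products}). Likewise, the coproduct of the coordinate ring of $\GL_2$ with $K$ exists only for $K\cong\Bbbk$ (Theorem \ref{thm:coproducts}). Thus $\Bbbk$ is the only Hopf brace that has products, or coproducts, with all the others. We then prove that the free Hopf brace on a coalgebra $C$ exists precisely when $C$ is cocommutative (Theorem \ref{thm:free}). Therefore, the existence of free objects in \cite{AC} does not extend to a single further coalgebra.

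Outside the cocommutative case, skew braces have a second Hopf-theoretic version: the Yetter--Drinfeld braces of Ferri and Sciandra \cite{FS}. In \S\,\ref{section:YD} we show that they behave in the same way. The theorems on coproducts and free objects carry over unchanged, and the one on products carries over in a weaker form, which still rules out completeness. Small examples are collected in \S\,\ref{section:examples}.

\vskip 10pt
\noindent\textbf{Notations and conventions.} We work over an arbitrary field $\Bbbk$, and write $\Delta(a)=a_1\ot a_2$ for comultiplications and $\epsilon$ for counits. Antipodes are not assumed to be bijective. The convolution product is denoted by $*$. Linear forms on a coalgebra $C$ are regarded as central-valued elements of $\Hom(C,A)$, for any algebra $A$. The cyclic group of order $n$ is $C_n$. For a finite group $\Gamma$, the Hopf algebra of functions on $\Gamma$ is $\Bbbk^\Gamma$, with basis of idempotents $\{\delta_r\}_{r\in\Gamma}$. The symbols $\times$ and $\sqcup$, between Hopf braces or Yetter--Drinfeld braces, always denote the categorical product and coproduct.

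\section{Preliminaries}\label{section:prelim}\noindent
Here we recall the definition of Hopf braces, and prepare the constructions from which our examples are built.

\subsection{Hopf braces}
Following \cite{AC}, a \emph{$2$-Hopf algebra} is a coalgebra $H$ with two Hopf algebra structures $(H,\cdot,1,\Delta,\epsilon,S)$ and $(H,\bullet,1,\Delta,\epsilon,T)$ having the same unit. A morphism of $2$-Hopf algebras is a linear map which is a morphism of Hopf algebras for both structures.

\begin{definition}[{\cite{AGV}}]
A \emph{Hopf brace} is a $2$-Hopf algebra $H$ such that
\begin{equation}\label{hbc}\tag{\scshape hb}
a\bullet(b\cdot c)=(a_1\bullet b)\cdot S(a_2)\cdot(a_3\bullet c)\qquad\text{for all }a,b,c\in H.
\end{equation}
Hopf braces form a full subcategory $\HBr$ of the category of $2$-Hopf algebras.
\end{definition}

Every Hopf algebra is a \emph{trivial} Hopf brace, with $\bullet=\cdot$. Every skew brace $A$ gives a cocommutative Hopf brace $\Bbbk A$. The tensor product of two Hopf braces is a Hopf brace, with componentwise operations. The field $\Bbbk$ is a zero object of $\HBr$, and the zero morphisms are the maps $a\mapsto\epsilon(a)1$.

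In any $2$-Hopf algebra we put
\[
\lambda_a(b):=S(a_1)\cdot(a_2\bullet b),\qquad \rho_a(b):=(a_1\bullet b)\cdot S(a_2).
\]
For a Hopf brace, $\lambda$ is the action considered in \cite{AGV}. For a skew brace, $\rho$ is the corresponding action of the opposite skew brace of Koch and Truman \cite{KT}. Morphisms preserve both maps. Since $S$ reverses the comultiplication, one has
\begin{equation}\label{delta-lambda}
\Delta(\lambda_a(b))=\lambda_{a_2}(b_1)\ot S(a_1)\cdot(a_3\bullet b_2).
\end{equation}

\subsection{Smash products and smash coproducts}
The Hopf algebra structures in the next two lemmas are the smash products and coproducts of Molnar \cite{Molnar}.

\begin{lemma}[{Agore \cite[Corollary 2.2]{Agore}}]\label{lem:semidirect}
Let $L$ be a Hopf brace, and $M$ a commutative and cocommutative Hopf algebra. Let $\triangleright$ be an action of $M$ on $L$, making $L$ a module coalgebra, and a module algebra for both products. Then the tensor product coalgebra $L\ot M$ is a Hopf brace $L\rtimes M$, with
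\[
(a\ot m)\cdot(b\ot n)=a\cdot b\ot mn,\qquad (a\ot m)\bullet(b\ot n)=a\bullet(m_1\triangleright b)\ot m_2n.
\]
\end{lemma}

We identify $L$ and the trivial Hopf brace $M$ with the Hopf subbraces $L\ot1$ and $1\ot M$. As $M$ is cocommutative, the definitions give
\begin{equation}\label{action-semidirect}
\lambda_m(b)=m\triangleright b=\rho_m(b)\qquad\text{for }m\in M,\ b\in L.
\end{equation}

\begin{lemma}\label{lem:cosmash}
Let a finite group $\Gamma$ act by automorphisms on a Hopf brace $L$. Endow $D:=L\ot\Bbbk^\Gamma=\bigoplus_{r\in\Gamma}L\delta_r$ with the two componentwise products, and with
\[
\Delta(a\delta_r)=\sum_{r'r''=r}a_1\delta_{r'}\ot r'^{-1}(a_2)\delta_{r''},\qquad
\epsilon(a\delta_r)=\epsilon(a)\,\delta_r(1).
\]
Then $D$ is a Hopf brace, and the following are morphisms of Hopf braces:
\[
D\to\Bbbk^\Gamma,\quad a\delta_r\mapsto\epsilon(a)\delta_r;\qquad\qquad D\to L,\quad a\delta_r\mapsto\delta_r(1)\,a.
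\]
\end{lemma}
\begin{proof}
For either product, $D$ is a smash coproduct Hopf algebra. The antipodes are
\[
S(a\delta_r)=r^{-1}(S(a))\delta_{r^{-1}},\qquad T(a\delta_r)=r^{-1}(T(a))\delta_{r^{-1}}.
\]
Evaluate \eqref{hbc} on $a\delta_r$, $b\delta_p$ and $c\delta_q$. The right-hand side is
\[
\sum_{r'r''r'''=r}\big(a_1\delta_{r'}\bullet b\delta_p\big)\cdot\big((r'r'')^{-1}(S(a_2))\delta_{r''^{-1}}\big)\cdot\big((r'r'')^{-1}(a_3)\delta_{r'''}\bullet c\delta_q\big).
\]
A summand vanishes unless $r'=p=r''^{-1}=r'''=q$. In that case $r'r''=1$ and $r=p$. Hence the sum is $\big((a_1\bullet b)\cdot S(a_2)\cdot(a_3\bullet c)\big)\delta_r$ if $r=p=q$, and zero otherwise. This equals the left-hand side, because $L$ satisfies \eqref{hbc}. The two displayed maps visibly preserve the products, the unit, $\Delta$ and $\epsilon$.
\end{proof}

\subsection{Two morphisms that do not cocommute}\label{subsection:pair}
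Write $C_2=\{1,\tau\}$, and let $\phi\colon\Bbbk C_2\to\Bbbk$ be the coefficient of $\tau$. Let $X$ be the matrix of coordinate functions in the Hopf algebra $\Oo(\GL_n)$.

Let $Y$ be an $n\times n$ matrix over a commutative Hopf algebra $M$, with $\Delta(Y_{ij})=\sum_lY_{il}\ot Y_{lj}$ and $\epsilon(Y)=I$. Such a matrix is called \emph{multiplicative}. It is invertible, so $X\mapsto Y$ defines a morphism of Hopf algebras $\Oo(\GL_n)\to M$. In particular, every idempotent matrix $e\in M_n(\Bbbk)$ gives a morphism
\[
f_e\colon\Oo(\GL_n)\to\Bbbk C_2,\qquad X\mapsto(I-e)+e\tau,
\]
which satisfies $\phi f_e(X)=e$.

\begin{lemma}\label{lem:pair}
There are morphisms of Hopf algebras $f,g\colon\Oo(\GL_2)\to\Bbbk C_2$ such that $\phi f*\phi g\neq\phi g*\phi f$.
\end{lemma}
\begin{proof}
One has $(\phi f_e*\phi f_{e'})(X)=ee'$. The idempotents $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $e'=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ satisfy $ee'=e'\neq e=e'e$.
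\end{proof}

\section{A cocommutativity relation}\label{section:relation}\noindent
In this section we extract from \eqref{hbc} the relation on which the rest of the paper depends. We then use it to describe when a limit exists.

\subsection{The relation}
We apply $\Delta$ to an identity, and cancel convolution-invertible factors. Ferri and Sciandra \cite[Lemma 3.6]{FS} use this technique to derive the cocommutativity axiom of a matched pair from the other axioms; see \eqref{mp} below.

\begin{proposition}\label{prop:relation}
Let $H$ be a $2$-Hopf algebra. The map
\[
R\colon H^{\ot3}\to H,\qquad R(a\ot b\ot c):=(a_1\bullet b)\cdot S(a_2)\cdot(a_3\bullet c),
\]
is a morphism of coalgebras if and only if
\begin{equation}\label{cc}\tag{\scshape cc}
\lambda_{a_1}(c)\ot\rho_{a_2}(b)=\lambda_{a_2}(c)\ot\rho_{a_1}(b)\qquad\text{for all }a,b,c\in H.
\end{equation}
In particular, \eqref{cc} holds in every Hopf brace.
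\end{proposition}
\begin{proof}
The map $R$ always preserves the counit. Since
\[
R(a\ot b\ot c)=(a_1\bullet b)\cdot\lambda_{a_2}(c)=\rho_{a_1}(b)\cdot(a_2\bullet c),
\]
one has
\[
(R\ot R)\Delta(a\ot b\ot c)=(a_1\bullet b_1)\cdot\lambda_{a_2}(c_1)\ot\rho_{a_3}(b_2)\cdot(a_4\bullet c_2).
\]
On the other hand,
\begin{align*}
\Delta R(a\ot b\ot c)&=(a_1\bullet b_1)\cdot S(a_4)\cdot(a_5\bullet c_1)\ot(a_2\bullet b_2)\cdot S(a_3)\cdot(a_6\bullet c_2)\\
&=(a_1\bullet b_1)\cdot\lambda_{a_3}(c_1)\ot\rho_{a_2}(b_2)\cdot(a_4\bullet c_2).
\end{align*}
Consider the convolution algebra $\Hom(H^{\ot3},H\ot H)$, where both factors of the target carry the product $\cdot$. Let $U$ and $V$ be the left-hand and right-hand sides of \eqref{cc}, seen as functions of $a\ot b\ot c$, and put
\[
\alpha(a\ot b\ot c):=\epsilon(c)(a\bullet b)\ot1,\qquad\beta(a\ot b\ot c):=1\ot\epsilon(b)(a\bullet c).
\]
The two computations above read $(R\ot R)\Delta=\alpha*U*\beta$ and $\Delta R=\alpha*V*\beta$. Now $\alpha$ and $\beta$ are morphisms of coalgebras into a Hopf algebra, so they are convolution-invertible. Hence $(R\ot R)\Delta=\Delta R$ if and only if $U=V$.

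In a Hopf brace, $R$ is the map $a\ot b\ot c\mapsto a\bullet(b\cdot c)$, which is a composition of morphisms of coalgebras.
\end{proof}

\subsection{Limits and colimits that exist}
By \cite[Theorem 2.2]{AC}, the category of $2$-Hopf algebras is complete and cocomplete, and its limits are computed in the category of coalgebras.

\begin{theorem}\label{thm:criterion}
Consider a small diagram of Hopf braces, and let $P$ be its limit in the category of $2$-Hopf algebras. Let $Q\subseteq P$ be the $2$-Hopf subalgebra generated by all the $2$-Hopf subalgebras of $P$ that satisfy \eqref{hbc}. The diagram has a limit in $\HBr$ if and only if \eqref{cc} holds in $Q$. In this case, the limit is $Q$.
\end{theorem}
\begin{proof}
Suppose that \eqref{cc} holds in $Q$. By Proposition \ref{prop:relation}, both sides of \eqref{hbc} are morphisms of coalgebras $Q^{\ot3}\to P$. They agree after composition with each projection, because the projections take values in Hopf braces. Since $P$ is a limit of coalgebras, they are equal. Thus $Q$ is a Hopf brace. A cone with vertex a Hopf brace factors uniquely through $P$, and its image satisfies \eqref{hbc}, hence lies in $Q$. Therefore $Q$ is the limit in $\HBr$.

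Conversely, let $L$ be a limit in $\HBr$. If $H\subseteq P$ satisfies \eqref{hbc}, then the inclusion of $H$ factors through the canonical map $L\to P$. Hence the image of $L$ is $Q$. So $Q$ is a Hopf brace, and satisfies \eqref{cc}.
\end{proof}

For later use and for comparison, we record some cases in which no difficulty arises.

\begin{proposition}\label{prop:positive}
The following hold:
\begin{enumerate}
\item[\textit{i.}] $\HBr$ has equalisers and coequalisers;
\item[\textit{ii.}] $\HBr_\coc$ is coreflective in $\HBr$, so every small diagram of cocommutative Hopf braces has a colimit in $\HBr$;
\item[\textit{iii.}] trivial Hopf braces are reflective in $\HBr$, so every small diagram of trivial Hopf braces has a limit in $\HBr$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $E$ is a subcoalgebra of a Hopf brace $H$, so are $E\cdot E$, $E\bullet E$, $S(E)$ and $T(E)$. They are cocommutative if $E$ is. They lie in $\ker(f-g)$ if $E$ does, for parallel morphisms $f,g$ with domain $H$. It follows that the largest subcoalgebra contained in $\ker(f-g)$ is a Hopf subbrace, and it is the equaliser. Similarly, the sum of all cocommutative subcoalgebras of $H$ is a Hopf subbrace, and it is the coreflection.

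The smallest subspace that contains a given coideal, is an ideal for both products, and is stable under $S$ and $T$, is again a coideal \cite[Construction 1.1]{AC}. The quotient by this subspace is a Hopf brace. Starting from the coideal $\mathrm{Im}(f-g)$ we obtain the coequaliser. Starting from the coideal spanned by the elements $a\cdot b-a\bullet b$ we obtain the reflection.

Finally, $\HBr_\coc$ is cocomplete \cite[Corollary 3.2]{AC}, and Hopf algebras form a complete category \cite{AgoreLimits,Porst}. Left adjoints preserve colimits, and right adjoints preserve limits.
\end{proof}

\section{Products, coproducts and free objects}\label{section:main}\noindent
We now turn to the three main theorems. Each time, we write \eqref{cc} in a hypothetical universal object, and send the two tensor factors to other Hopf braces along different morphisms.

\subsection{Products}\label{subsection:products}
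Let $s$ be a generator of $C_3$. Let $E=E_1\oplus E_s\oplus E_{s^2}$ be a commutative and cocommutative Hopf algebra graded by $C_3$, meaning that all structure maps preserve the degree. Assume that $E_s\neq0$. Over any field, one can take $E=\Bbbk[t]$, with $t$ primitive of degree $s$.

The Hopf algebra $\Bbbk^{C_3}$ acts on $E$ by $m\triangleright v:=m(r)v$ for $v\in E_r$. Regarding $E$ as a trivial Hopf brace, we obtain from Lemma \ref{lem:semidirect} a cocommutative Hopf brace
\[
H:=E\rtimes\Bbbk^{C_3}.
\]

\begin{theorem}\label{thm:products}
Let $K$ be a Hopf brace. The product $H\times K$ exists in $\HBr$ if and only if $K\cong\Bbbk$.
\end{theorem}
\begin{proof}
If $K\cong\Bbbk$, the product is $H$. Conversely, let $Q$ be a product, with projections $p\colon Q\to H$ and $q\colon Q\to K$. Convolutions of $K$-valued maps are taken with respect to the product $\cdot$ of $K$. Thus $q$ has convolution inverse $q^{-1}=Sq$.
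\smallskip

\noindent\textbf{A relation in $Q$.} Fix a non-zero $v\in E_s$, and a linear form $\omega$ on $H$ with $\omega(v)=1$. Define linear forms on $Q$ by
\[
\ell(x):=\omega\big(\lambda_{p(x)}(v)\big),\qquad\ell'(x):=\omega\big(\rho_{p(x)}(v)\big).
\]
Let $i\colon H\to Q$ be a morphism such that $pi=\id_H$ and $qi$ is the zero morphism, and put $y:=i(v)$. Then $p(y_1)\ot q(y_2)=v\ot1$. Hence \eqref{delta-lambda} gives, for $x\in Q$,
\[
(\omega p\ot q)\Delta\big(\lambda_x(y)\big)=\ell(x_2)\,Sq(x_1)\cdot q(x_3)=(q^{-1}*\ell*q)(x).
\]
Moreover $\omega p(\rho_x(y))=\ell'(x)$. Write \eqref{cc} with $a=x$ and $b=c=y$. Apply $(\omega p\ot q)\Delta$ to the first tensor factor, and $\omega p$ to the second. The result is
\begin{equation}\label{relation-Q}
q^{-1}*\ell*q*\ell'=\ell'*q^{-1}*\ell*q\qquad\text{in }\Hom(Q,K).
\end{equation}
\smallskip

\noindent\textbf{A cone.} Let $C_3$ act on $L:=K^{\ot3}$ by $s(a\ot b\ot c):=c\ot a\ot b$. The map $\pi:=\id\ot\epsilon\ot\epsilon\colon L\to K$ is a morphism of Hopf braces. Note that $\pi$, $\pi s^{-1}$ and $\pi s^{-2}$ are the projections onto the first, second and third factor. Let $D=L\ot\Bbbk^{C_3}$ be the Hopf brace of Lemma \ref{lem:cosmash}. We have morphisms
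\begin{align*}
f&\colon D\to\Bbbk^{C_3}\subseteq H,& f(a\delta_r)&:=\epsilon(a)\delta_r,\\
g&\colon D\to K,& g(a\delta_r)&:=\delta_r(1)\,\pi(a).
\end{align*}
Let $j\colon D\to Q$ satisfy $pj=f$ and $qj=g$. By \eqref{action-semidirect}, both $\ell j$ and $\ell'j$ equal the linear form $\chi(a\delta_r):=\delta_r(s)\,\epsilon(a)$. Since $j$ is a morphism of coalgebras, \eqref{relation-Q} yields
\begin{equation}\label{relation-D}
g^{-1}*\chi*g*\chi=\chi*g^{-1}*\chi*g\qquad\text{in }\Hom(D,K),
\end{equation}
where $g^{-1}=Sg$.
\smallskip

\noindent\textbf{Evaluation.} The iterated comultiplication sends $a\delta_{s^2}$ to
\[
\sum_{r_1r_2r_3r_4=s^2}a_1\delta_{r_1}\ot r_1^{-1}(a_2)\delta_{r_2}\ot(r_1r_2)^{-1}(a_3)\delta_{r_3}\ot(r_1r_2r_3)^{-1}(a_4)\delta_{r_4}.
\]
The maps $g$ and $g^{-1}$ vanish on $L\delta_r$ for $r\neq1$, and $\chi$ vanishes on $L\delta_r$ for $r\neq s$. So only $(r_1,r_2,r_3,r_4)=(1,s,1,s)$ contributes to the left-hand side of \eqref{relation-D}, and only $(s,1,s,1)$ contributes to the right-hand side. Therefore
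\[
S\pi(a_1)\cdot\pi s^{-1}(a_2)=S\pi s^{-1}(a_1)\cdot\pi s^{-2}(a_2)\qquad\text{for all }a\in L.
\]
For $a=1\ot1\ot c$, this reads $\epsilon(c)1=c$. As $c\in K$ is arbitrary, $K=\Bbbk1$.
\end{proof}

\subsection{Coproducts}
We regard $\Oo(\GL_2)$ as a trivial Hopf brace.

\begin{theorem}\label{thm:coproducts}
Let $K$ be a Hopf brace. The coproduct $\Oo(\GL_2)\sqcup K$ exists in $\HBr$ if and only if $K\cong\Bbbk$.
\end{theorem}
\begin{proof}
If $K\cong\Bbbk$, the coproduct is $\Oo(\GL_2)$. Otherwise, choose a non-zero $v\in K$ with $\epsilon(v)=0$. Let $\tau$ act on $K\ot K$ by the flip, and form
\[
W:=(K\ot K)\rtimes\Bbbk C_2.
\]
The elements $v\ot1$ and $1\ot v$ of $K\ot K$ are linearly independent. Choose a linear form $\omega$ on $W$ with $\omega(v\ot1)=0$ and $\omega(1\ot v)=1$. By \eqref{action-semidirect},
\begin{equation}\label{omega}
\omega\big(\lambda_m(v\ot1)\big)=\phi(m)=\omega\big(\rho_m(v\ot1)\big)\qquad\text{for all }m\in\Bbbk C_2.
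\end{equation}

Suppose that $Q$ is a coproduct, with canonical morphisms $i\colon\Oo(\GL_2)\to Q$ and $j\colon K\to Q$. Take $f$ and $g$ as in Lemma \ref{lem:pair}, and regard them as morphisms into $W$. There are morphisms $F,G\colon Q\to W$ with
\[
Fi=f,\qquad Gi=g,\qquad Fj(b)=Gj(b)=b\ot1\quad\text{for }b\in K.
\]
Write \eqref{cc} in $Q$ with $a=i(x)$ and $b=c=j(v)$, and apply $\omega F\ot\omega G$. By \eqref{omega}, we get
\[
\phi f(x_1)\,\phi g(x_2)=\phi f(x_2)\,\phi g(x_1)\qquad\text{for all }x\in\Oo(\GL_2).
\]
This contradicts Lemma \ref{lem:pair}.
\end{proof}

\subsection{Free objects}\label{subsection:free}
A \emph{free Hopf brace} on a coalgebra $C$ is a Hopf brace $F$ with a morphism of coalgebras $\iota\colon C\to F$, such that every morphism of coalgebras from $C$ to a Hopf brace factors through $\iota$ by a unique morphism of Hopf braces. We shall test this property against a single cocommutative Hopf brace.

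For every commutative algebra $A$, the set $A\times A$ is a brace with the operations
\[
(x,y)\cdot(x',y')=(x+x',\,y+y'),\qquad(x,y)\bullet(x',y')=(x+x',\,y+y'+xx'),
\]
and one has
\begin{equation}\label{plane}
\lambda_{(x,y)}(x',y')=\rho_{(x,y)}(x',y')=(x',\,y'+xx').
\end{equation}
Thus the affine plane is a brace in the category of affine schemes. The finite dual $A\mapsto A^\circ$ satisfies $(A\ot A')^\circ\cong A^\circ\ot A'^\circ$ (see Sweedler \cite[Chapter VI]{Sweedler}). Hence it defines a functor from affine schemes to cocommutative coalgebras that preserves finite products. Consequently,
\[
N:=\Bbbk[x,y]^\circ
\]
is a cocommutative Hopf brace. Let $\hat x$ and $\hat y$ be the linear forms on $N$ given by evaluation at $x$ and $y$. Then \eqref{plane} becomes
\begin{equation}\label{plane-dual}
\hat y(\lambda_m(n))=\hat y(\rho_m(n))=\epsilon(m)\hat y(n)+\hat x(m)\hat x(n)\qquad\text{for }m,n\in N.
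\end{equation}

\begin{lemma}\label{lem:test}
Let $C$ be a coalgebra and $\varphi\in C^*$. There is a morphism of coalgebras $h_\varphi\colon C\to N$ such that $\hat xh_\varphi=\varphi$ and, for all $c,d\in C$,
\[
\hat y\big(\lambda_{h_\varphi(c)}(h_\varphi(d))\big)=\hat y\big(\rho_{h_\varphi(c)}(h_\varphi(d))\big)=\varphi(c)\varphi(d).
\]
\end{lemma}
\begin{proof}
Morphisms of coalgebras $C\to A^\circ$ correspond to morphisms of algebras $A\to C^*$ \cite[Chapter VI]{Sweedler}. Let $h_\varphi$ correspond to $x\mapsto\varphi$, $y\mapsto0$. Then $\hat xh_\varphi=\varphi$ and $\hat yh_\varphi=0$, and we conclude by \eqref{plane-dual}.
\end{proof}

\begin{theorem}\label{thm:free}
The free Hopf brace on a coalgebra $C$ exists if and only if $C$ is cocommutative.
\end{theorem}
\begin{proof}
Let $C$ be cocommutative. By \cite[Theorem B]{AC}, there is a free object on $C$ in $\HBr_\coc$. Any morphism of coalgebras from $C$ to a Hopf brace takes values in the coreflection of Proposition \ref{prop:positive} \textit{ii}. Hence this object is also free in $\HBr$.

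Conversely, let $\iota\colon C\to F$ be free, and let $\varphi,\psi\in C^*$ be non-zero. Extend $h_\varphi$ and $h_\psi$ to morphisms of Hopf braces $H_\varphi,H_\psi\colon F\to N$. Choose $d,d'\in C$ with $\varphi(d)=\psi(d')=1$. For $c\in C$, the relation \eqref{cc} in $F$ gives
\[
\lambda_{\iota(c_1)}(\iota(d))\ot\rho_{\iota(c_2)}(\iota(d'))=\lambda_{\iota(c_2)}(\iota(d))\ot\rho_{\iota(c_1)}(\iota(d')).
\]
Apply $\hat yH_\varphi\ot\hat yH_\psi$. By Lemma \ref{lem:test}, we obtain $\varphi(c_1)\psi(c_2)=\varphi(c_2)\psi(c_1)$. Thus $C^*$ is commutative, and $C$ is cocommutative.
\end{proof}

We can now answer the question of \cite[Remark 3.3]{AC}.

\begin{corollary}\label{cor:answer}
Over every field, the following hold:
\begin{enumerate}
\item[\textit{i.}] $\HBr$ is not complete, not cocomplete, and not locally presentable;
\item[\textit{ii.}] $\HBr$ is neither reflective nor coreflective in the category of $2$-Hopf algebras;
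\item[\textit{iii.}] the forgetful functor from $\HBr$ to coalgebras has no left adjoint, and neither have the functors $H\mapsto(H,\cdot)$ and $H\mapsto(H,\bullet)$ to Hopf algebras.
\end{enumerate}
\end{corollary}
\begin{proof}
Part \textit{i.\@} follows from Theorems \ref{thm:products} and \ref{thm:coproducts}, since locally presentable categories are cocomplete by definition. A reflective or coreflective subcategory of a complete and cocomplete category is complete and cocomplete, whence \textit{ii}. The first claim of \textit{iii.\@} follows from Theorem \ref{thm:free}. A left adjoint to either functor to Hopf algebras, composed with the free Hopf algebra functor \cite{Takeuchi}, would contradict that claim.
\end{proof}

\begin{remark}
The non-existence proofs never use the uniqueness part of a universal property. Hence they also exclude weak products, weak coproducts and weakly free objects. Moreover, $H$, $N$ and $\Oo(\GL_2)$ have bijective antipodes, and so have $D$ and $W$ whenever $K$ has. Therefore, Theorems \ref{thm:products}, \ref{thm:coproducts} and \ref{thm:free} remain true in the full subcategory of Hopf braces with bijective antipodes.
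\end{remark}

\section{Yetter--Drinfeld braces}\label{section:YD}\noindent
In this section we prove the corresponding results for Yetter--Drinfeld braces. It is convenient to describe these through their actions.

\subsection{Matched pairs of actions}
\begin{definition}[{\cite[Definition 2.1]{FS}}]
A \emph{matched pair of actions} on a Hopf algebra $(H,\bullet)$ consists of a left action $\rh$ and a right action $\lh$ of $H$ on itself. Both are required to be morphisms of coalgebras $H\ot H\to H$, and to satisfy $a\rh1=\epsilon(a)1=1\lh a$ and
\begin{align}
a\rh(b\bullet c)&=(a_1\rh b_1)\bullet((a_2\lh b_2)\rh c),\label{m1}\\
(a\bullet b)\lh c&=(a\lh(b_1\rh c_1))\bullet(b_2\lh c_2),\label{m2}\\
a\bullet b&=(a_1\rh b_1)\bullet(a_2\lh b_2).\label{m3}
\end{align}
Morphisms are the morphisms of Hopf algebras that preserve both actions. We call this category $\MP$.
\end{definition}

The category $\MP$ is isomorphic to the category of Yetter--Drinfeld braces \cite[Theorem 3.25]{FS}. Its cocommutative objects form a copy of $\HBr_\coc$, with $a\rh b=\lambda_a(b)$ \cite[\S\,3]{AGV}. Every commutative Hopf algebra is an object of $\MP$, with the trivial actions. Again $\Bbbk$ is a zero object, and tensor products are formed componentwise.

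The role of \eqref{cc} is now played by Majid's condition \cite[Definition 7.2.1]{Majid}
\begin{equation}\label{mp}\tag{\scshape mp}
(a_1\rh b_1)\ot(a_2\lh b_2)=(a_2\rh b_2)\ot(a_1\lh b_1),
\end{equation}
which holds in every object of $\MP$ by \cite[Lemma 3.6]{FS}.

\begin{lemma}\label{lem:mp-product}
Suppose that $H\times K$ exists in $\MP$. For all morphisms $f\colon D\to H$ and $g\colon D\to K$, and all $x\in D$ and $b\in H$, one has
\[
(f(x_1)\rh b)\ot g(x_2)=(f(x_2)\rh b)\ot g(x_1).
\]
\end{lemma}
\begin{proof}
Let $p,q$ be the projections of $Q=H\times K$. Let $j\colon D\to Q$ have components $f,g$, and let $i\colon H\to Q$ have components the identity and the zero morphism. Write \eqref{mp} for the elements $j(x)$ and $i(b)$, and apply $p\ot q$.
\end{proof}

\begin{lemma}\label{lem:mp-semidirect}
Let $C_2$ act by automorphisms $b\mapsto{}^mb$ on an object $L$ of $\MP$. Then the smash product $L\#\Bbbk C_2$ is an object of $\MP$, with
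\[
am\rh bn:=(a\rh{}^mb)\,n,\qquad am\lh bn:={}^n(a\lh{}^mb)\,m,
\]
for $a,b\in L$ and $m,n\in C_2$. It contains $L$, and $\Bbbk C_2$ with the trivial actions, as subobjects.
\end{lemma}
\begin{proof}
The product is $am\bullet bn=(a\bullet{}^mb)\,mn$. The two maps are morphisms of coalgebras, because $m$ and $n$ are group-like. The conditions involving $1$ are immediate. The maps are actions, since
\begin{align*}
(am\bullet a'm')\rh bn&=\big(a\rh{}^m(a'\rh{}^{m'}b)\big)\,n=am\rh(a'm'\rh bn),\\
am\lh(bn\bullet b'n')&={}^{nn'}\big((a\lh{}^mb)\lh{}^{mn}b'\big)\,m=(am\lh bn)\lh b'n'.
\end{align*}
By the axioms in $L$, the two sides of \eqref{m1} on $am$, $bn$, $b'n'$ both equal
\[
\Big((a_1\rh{}^mb_1)\bullet\big((a_2\lh{}^mb_2)\rh{}^{mn}b'\big)\Big)\,nn'.
\]
The two sides of \eqref{m2} on $am$, $a'm'$, $bn$ both equal
\[
{}^n\Big(\big(a\lh{}^m(a'_1\rh{}^{m'}b_1)\big)\bullet{}^m(a'_2\lh{}^{m'}b_2)\Big)\,mm'.
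\]
Finally, $(a_1\rh{}^mb_1)\,n\bullet{}^n(a_2\lh{}^mb_2)\,m=(a\bullet{}^mb)\,mn$, which is \eqref{m3}.
\end{proof}

\subsection{Universal constructions}
Let $B$ be the brace of order six given by $\Bbbk B=\Bbbk C_3\rtimes\Bbbk C_2$, where $\tau$ acts by inversion. Its two groups are $C_6$ and the symmetric group $S_3$. Choose a linear form $\omega_B$ on $\Bbbk B$ with $\omega_B(s)=0$ and $\omega_B(s^{-1})=1$. By \eqref{action-semidirect},
\begin{equation}\label{omega-B}
\omega_B(\lambda_m(s))=\phi(m)=\omega_B(\rho_m(s))\qquad\text{for all }m\in\Bbbk C_2.
\end{equation}

\begin{theorem}\label{thm:YD}
The following hold in $\MP$, and hence in the category of Yetter--Drinfeld braces:
\begin{enumerate}
\item[\textit{i.}] if $K$ contains a commutative Hopf subalgebra $M\neq\Bbbk$ on which both actions restrict to the trivial ones, then $\Bbbk B\times K$ does not exist; in particular, $\Bbbk B\times\Bbbk B$ does not exist;
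\item[\textit{ii.}] $\Oo(\GL_2)\sqcup K$ exists if and only if $K\cong\Bbbk$;
\item[\textit{iii.}] the free object on a coalgebra $C$ exists if and only if $C$ is cocommutative.
\end{enumerate}
In particular, this category is neither complete nor cocomplete.
\end{theorem}
\begin{proof}
\textit{i.} The entries of multiplicative matrices span $M$, so there is a multiplicative $n\times n$ matrix $Y\neq I$ over $M$. Consider the block matrices
\[
e:=\begin{pmatrix}I&I\\0&0\end{pmatrix},\qquad Z:=\begin{pmatrix}Y&0\\0&I\end{pmatrix}.
\]
As in \S\,\ref{subsection:pair}, they define morphisms $f_e\colon\Oo(\GL_{2n})\to\Bbbk C_2\subseteq\Bbbk B$ and $g\colon\Oo(\GL_{2n})\to M\subseteq K$, with $g(X)=Z$. Suppose that the product exists. Lemma \ref{lem:mp-product} with $b=s$, together with \eqref{omega-B}, gives $\phi f_e*g=g*\phi f_e$. Evaluating on $X$, we get $eZ=Ze$. The upper right blocks of these two matrices are $I$ and $Y$, a contradiction. For $K=\Bbbk B$, take $M=\Bbbk C_2$.
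\smallskip

\noindent\textit{ii.} The case $K\cong\Bbbk$ is clear. Otherwise, let $W=(K\ot K)\#\Bbbk C_2$ be given by Lemma \ref{lem:mp-semidirect}, with $\tau$ acting by the flip. For $m\in\Bbbk C_2$ and $b\in K\ot K$, the element $m\rh b$ is given by this action, and $m\lh b=\epsilon(b)m$. Suppose that the coproduct exists, and define $v$, $\omega$, $i$, $j$, $F$ and $G$ as in the proof of Theorem \ref{thm:coproducts}. Write \eqref{mp} for $i(x)$ and $j(v)$, and apply $F\ot G$. We obtain
\[
\big(f(x_1)\rh(v\ot1)\big)\ot g(x_2)=\big(f(x_2)\rh(v\ot1)\big)\ot g(x_1).
\]
Applying $\omega\ot\phi$ gives $\phi f*\phi g=\phi g*\phi f$, against Lemma \ref{lem:pair}.
\smallskip

\noindent\textit{iii.} In an object of $\MP$, the sum of all cocommutative subcoalgebras is stable under the product, the antipode and both actions. Hence, if $C$ is cocommutative, the free cocommutative Hopf brace on $C$ is also free in $\MP$.

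Conversely, let $\iota\colon C\to F$ be free. In the affine plane of \S\,\ref{subsection:free}, the identities \eqref{plane} and \eqref{m3} give $(x,y)\lh(x',y')=(x,\,y-xx')$. Hence $\hat x(m\lh n)=\hat x(m)\epsilon(n)$ in $N$. Let $\varphi,\psi\in C^*$, and let $d\in C$ satisfy $\varphi(d)=1$. Extend $h_\varphi$ and $h_\psi$ to morphisms $H_\varphi,H_\psi\colon F\to N$. Write \eqref{mp} for $\iota(c)$ and $\iota(d)$, and apply $\hat yH_\varphi\ot\hat xH_\psi$. By Lemma \ref{lem:test}, the result is $\varphi(c_1)\psi(c_2)=\varphi(c_2)\psi(c_1)$. Therefore $C$ is cocommutative.
\end{proof}

\section{Examples}\label{section:examples}\noindent
We conclude with some examples in small dimension. They show that the failure of products already occurs for finite braces.

\subsection{The brace of order six}
Over any field, $\Bbbk B\times\Bbbk B$ does not exist in $\HBr$. Indeed, let $Q$ be such a product, with projections $p$ and $q$. The morphisms $f,g$ of Lemma \ref{lem:pair} induce $j\colon\Oo(\GL_2)\to Q$. The two canonical sections give elements $c,b\in Q$ with $p(c)=s$ and $q(b)=s$. Write \eqref{cc} for $j(x)$, $b$ and $c$, and apply $\omega_Bp\ot\omega_Bq$. By \eqref{omega-B}, the forms $\phi f$ and $\phi g$ commute, which is false.

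The same argument works in every full subcategory of $\HBr$ that contains $\Bbbk B$ and $\Oo(\GL_2)$. By contrast, the product of $\Bbbk B$ with itself in $\HBr_\coc$ is $\Bbbk B\ot\Bbbk B$.

\subsection{Functions on $S_3$}
Suppose that $\mathrm{char}(\Bbbk)\neq2$, so that $\Bbbk C_2\cong\Bbbk^{C_2}$. Restriction to the subgroups generated by two distinct transpositions $t,t'$ gives morphisms $f,g\colon\Bbbk^{S_3}\to\Bbbk C_2$. In $(\Bbbk^{S_3})^*=\Bbbk S_3$, one has $\phi f=(1-t)/2$ and $\phi g=(1-t')/2$, and these do not commute.

Hence the six-dimensional Hopf algebra $\Bbbk^{S_3}$ can replace $\Oo(\GL_2)$ in the previous example, in Theorem \ref{thm:coproducts}, and in Theorem \ref{thm:YD} \textit{ii}.

\subsection{The brace of order twelve}
Suppose that $\Bbbk$ contains a primitive cube root of unity, so that $\Bbbk^{C_3}\cong\Bbbk C_3$. An automorphism of order three of $C_2\times C_2$ has three non-zero eigenspaces on $E=\Bbbk[C_2\times C_2]$, and these form a grading as in \S\,\ref{subsection:products}. The resulting Hopf brace $H$ is the linearisation of a brace with groups $C_2\times C_2\times C_3$ and $A_4$. By Theorem \ref{thm:products}, this twelve-dimensional Hopf brace has no product with any Hopf brace other than $\Bbbk$.

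\subsection{Sweedler's Hopf algebra}
Suppose that $\mathrm{char}(\Bbbk)\neq2$. Let $H_4$ be Sweedler's Hopf algebra, generated by a group-like element $\gamma$ and by $z$, with $\Delta(z)=z\ot1+\gamma\ot z$. Its coquasitriangular structures give matched pairs of actions with $\gamma\rh z=-z$ and $z\rh z=\kappa(1-\gamma)$, for $\kappa\in\Bbbk$ \cite[\S\,6.1]{FS}. One has
\begin{align*}
(z_1\rh z)\ot z_2&=\kappa(1-\gamma)\ot1-z\ot z,\\
(z_2\rh z)\ot z_1&=\kappa(1-\gamma)\ot\gamma+z\ot z.
\end{align*}
These differ. By Lemma \ref{lem:mp-product} with $f=g=\id$, none of these Yetter--Drinfeld braces has a product with itself.
\vskip 10pt

Some products of skew braces do exist in $\HBr$: for instance, those of trivial skew braces, by Proposition \ref{prop:positive}. Theorem \ref{thm:criterion} gives a general criterion, but we have not turned it into a condition on the two skew braces alone.

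\begin{problem}
Describe the pairs of finite skew braces $A$, $A'$ such that $\Bbbk A\times\Bbbk A'$ exists in $\HBr$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AgoreLimits} A.~L. Agore, Limits of coalgebras, bialgebras and Hopf algebras, \emph{Proc. Amer. Math. Soc.} 139 (2011), 855--863.
\bibitem{Agore} A.~L. Agore, Constructing Hopf braces, \emph{Internat. J. Math.} 30 (2019); arXiv:1707.03033.
\bibitem{AC} A.~L. Agore and A.~Chirvasitu, On the category of Hopf braces, arXiv:2503.06280.
\bibitem{AGV} I.~Angiono, C.~Galindo and L.~Vendramin, Hopf braces and Yang--Baxter operators, \emph{Proc. Amer. Math. Soc.} 145 (2017), 1981--1995.
\bibitem{BGS} M.~Bevilacqua, M.~Gran and A.~Sciandra, Central series of cocommutative Hopf braces, arXiv:2605.03798.
\bibitem{FS} D.~Ferri and A.~Sciandra, Matched pairs and Yetter--Drinfeld braces, arXiv:2406.10009.
\bibitem{GS} M.~Gran and A.~Sciandra, Hopf braces and semi-abelian categories, arXiv:2411.19238.
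\bibitem{GV} L.~Guarnieri and L.~Vendramin, Skew braces and the Yang--Baxter equation, \emph{Math. Comp.} 86 (2017), 2519--2534.
\bibitem{KT} A.~Koch and P.~J. Truman, Opposite skew left braces and applications, \emph{J. Algebra} 546 (2020), 218--235.
\bibitem{Majid} S.~Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.
\bibitem{Molnar} R.~K. Molnar, Semi-direct products of Hopf algebras, \emph{J. Algebra} 47 (1977), 29--51.
\bibitem{Porst} H.-E. Porst, Limits and colimits of Hopf algebras, \emph{J. Algebra} 328 (2011), 254--267.
\bibitem{Rump} W.~Rump, Braces, radical rings, and the quantum Yang--Baxter equation, \emph{J. Algebra} 307 (2007), 153--170.
\bibitem{SV} A.~Sciandra and V.~Volpe, $\mathsf{SKB}$ is not algebraically coherent, arXiv:2607.28380.
\bibitem{Sweedler} M.~E. Sweedler, \emph{Hopf Algebras}, W.~A. Benjamin, New York, 1969.
\bibitem{Takeuchi} M.~Takeuchi, Free Hopf algebras generated by coalgebras, \emph{J. Math. Soc. Japan} 23 (1971), 561--582.
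\end{thebibliography}

\end{document}
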